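# Asymptotically Exact Fitting Factors of Circular Templates for Eccentric Compact Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signal-to-noise ratio that circular templates lose on eccentric binaries has so far been mapped by simulation. We determine it analytically in the limit of long post-Newtonian inspirals, for any smooth noise curve, with matching upper and lower bounds over the whole template bank. At small eccentricity $e_0$ the fitting factor depends on the chirp mass $\mathcal M$ and on $e_0$ through one dephasing parameter $\lambda\propto e_0^2\mathcal M^{-5/3}$, so the largest tolerable eccentricity scales as $\mathcal M^{5/6}$. Beyond this threshold the fitting factor falls as $\lambda^{-1/5}$, $\lambda^{-1/4}$ or $\lambda^{-1/3}$, according to whether the bank's ranges of spin and mass ratio have been exhausted. We give the constant in each case. For every fixed $0<e_0<1$ we obtain a closed formula that includes the orbital harmonics and periastron advance. It shows that a circular search keeps a fraction of the optimal volume proportional to $\mathcal M^{5/3}$, with a coefficient that neither aligned spins nor higher post-Newtonian orders in the templates can change.

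## I. Introduction

Most matched-filter searches for compact binaries assume circular orbits, because radiation reaction removes eccentricity quickly [1]. Binaries assembled dynamically can nevertheless reach the detector band while still eccentric [2]. The cost of ignoring this is measured by the fitting factor $\mathcal F$, the best normalized overlap between the signal and any template [3]. A search at fixed threshold keeps a fraction $\mathcal F^3$ of the optimal volume.

Martel and Poisson [4] and Cokelaer and Pathak [5] computed $\mathcal F$ for signals with Newtonian dynamics. Brown and Zimmerman [6] used the post-Newtonian (PN) signals of Ref. [7] and a 3.5 PN TaylorF2 bank, on a grid with $e_0\le0.4$. For Initial LIGO they found $\mathcal F\ge0.96$ when $M\gtrsim3M_\odot$ and $e_0\lesssim0.05$ at 40 Hz, and significant losses for $e_0\gtrsim0.1$. Later studies treated Advanced LIGO [8], aligned-spin banks [9], a full search pipeline with eccentricities up to 0.99 [10], and decihertz detectors [11].

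These results are numerical, and each applies to the sources and noise curves sampled. The usual analytic tool, the template metric [12], holds only for $\mathcal F$ near unity. We know of no earlier analytic determination of the global maximum over a circular bank once the loss is large.

In this paper we give one, in the limit of long signals. Theorem 1 covers small eccentricities, from negligible to nearly total loss. Theorem 2 covers every fixed eccentricity below unity. The mechanism is that a strongly dephased signal is best recovered by a template whose time-frequency track touches the signal's track, to the highest possible order, at a single frequency. The main work is to prove that no other template does better.

We use classical estimates for oscillatory integrals [13] and the canonical integrals of catastrophe optics [14]. Airy-type asymptotics have been used before to Fourier transform precessing and eccentric waveforms [15]. Here they are applied to the maximization over a bank. Section II describes the signals, Sec. III develops the data-analysis tools, and Sec. IV contains the results.

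## II. Eccentric Post-Newtonian Waveforms

We set $G=c=1$, fix a reference frequency $f_0$, and write $x=f/f_0$. For a binary of total mass $M$, symmetric mass ratio $\eta$ and chirp mass $\mathcal M=\eta^{3/5}M$, define

$$
\epsilon=(\pi\mathcal Mf_0)^{1/3},\qquad N=\frac{3}{128\,\epsilon^5},\qquad \lambda=\kappa\,e_0^2N,\qquad \kappa=\frac{2355}{1462}. \tag{1}
$$

Here $e_0$ is the eccentricity when the dominant harmonic has frequency $f_0$. The *long-signal limit* is $\epsilon\to0$ with the mass ratio, spin, viewing angles and shape of the noise curve held fixed. This is also the limit that underlies the PN and stationary-phase approximations.

The detector band lies in the interior of a compact interval $I\subset(0,\infty)$ of $x$. Order symbols for functions of $x$ hold in $C^k(I)$ for every $k$. We write $a\ll b$ for $a/b\to0$ and $a\sim b$ for $a/b\to1$. The letters $c$ and $C$ denote positive constants.

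### A. Orbital dynamics

Let $F_r$ be the radial frequency and $F_\varpi$ the frequency of periastron advance. The adiabatic equations are [1,7]

$$
\dot F_r=\frac{96}{5}\frac{(2\pi)^{8/3}\mathcal M^{5/3}F_r^{11/3}}{g(e)},\qquad 
g(e)=\frac{96(1-e^2)^{7/2}}{96+292e^2+37e^4},
$$

$$
\frac{d\ln e}{d\ln F_r}=-\frac{(1-e^2)(304+121e^2)}{3(96+292e^2+37e^4)}, \tag{2}
$$

with relative corrections $O(\epsilon^2)$ that are smooth in $e^2$. At leading order, $F_\varpi/F_r=3(2\pi MF_r)^{2/3}/(1-e^2)$.

Let $e_j(x)$ be the leading-order eccentricity at $F_r=f_0x/j$, and put

$$
G_j(x)=(j/2)^{8/3}\,g\big(e_j(x)\big). \tag{3}
$$

Since $g$ decreases with $e$, and $e$ decreases with $F_r$, we have $G_j'>0$ whenever $0<e_0<1$.

### B. Eccentric binary waveforms

As in Ref. [6], we use quadrupole amplitudes. The strain is then a sum of harmonics $\alpha=(j,m)$, with $j\ge1$ and $m=0,\pm2$, at frequencies $f_\alpha=jF_r+mF_\varpi$.

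Our signal model is the standard stationary-phase form of this sum [16]. It is truncated at an arbitrary fixed $j_{\max}\ge2$, and the orbit starts early enough for each harmonic to cross the whole band:

$$
\tilde s\propto x^{-7/6}\sum_\alpha B_\alpha(x)\,e^{i\Psi_\alpha(x)},\qquad \Psi_\alpha'=2\pi f_0\,t_\alpha(x). \tag{4}
$$

Here $t_\alpha(x)$ is the time at which $f_\alpha=f_0x$, and we set $t_{22}(1)=0$. Since $\Psi_\alpha''=2\pi f_0^2/\dot f_\alpha$, Eq. (2) gives

$$
\Psi_\alpha''=\tfrac{40}{9}Nx^{-11/3}\big[G_j(x)+O(\epsilon^2)\big]. \tag{5}
$$

Up to constant phases, the amplitudes are $B_\alpha=B_\alpha^0+O(\epsilon^2)$, with

$$
B^0_\alpha=(j/2)^{2/3}g(e_j)^{1/2}H_\alpha(e_j),\qquad H_{j,\pm2}=\tfrac14j^2X_{\pm j}(e),\qquad H_{j,0}=q\,J_j(je). \tag{6}
$$

The Hansen coefficient $X_k$ is the coefficient of $e^{ikl}$ in $(r/a)^2e^{2i\vartheta}$, where $l$ and $\vartheta$ are the mean and true anomalies. The function $J_j$ is a Bessel function. In terms of the inclination $\iota$ and the beam-pattern factors,

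$$
q=|F_+|\sin^2\iota\,\big[F_+^2(1+\cos^2\iota)^2+4F_\times^2\cos^2\iota\big]^{-1/2}.
$$

Distinct harmonics have separated tracks. At any instant their frequencies differ by at least $c\epsilon^2f_0$, while $\dot f_\alpha\le Cf_0^2/N$. Hence

$$
|\Psi_\alpha'-\Psi_\beta'|\ge cN\epsilon^2\quad\text{on }I,\qquad\alpha\ne\beta. \tag{7}
$$

### C. The small eccentricity limit

For small $e_0$ we have $g=1-\frac{157}{24}e^2+O(e^4)$ and $e_j^2=e_0^2(j/2x)^{19/9}[1+O(e_0^2)]$. Integrating Eq. (5) gives, up to terms linear in $x$,

$$
\Psi_\alpha=(j/2)^{8/3}Nx^{-5/3}-(j/2)^{43/9}\lambda x^{-34/9}+O(Ne_0^4+N\epsilon^2). \tag{8}
$$

For the dominant harmonic, the PN terms that survive at $e_0=0$ are those of the circular phase. Therefore [17], again up to linear terms,

$$
\Psi_{22}=\Psi_{\rm circ}-\lambda\big[x^{-34/9}+O(e_0^2+\epsilon^2)\big]. \tag{9}
$$

The amplitudes satisfy $B_{22}=1+O(e_0^2+\epsilon^2)$, and $B_\alpha=O(e_0)$ for every other harmonic.

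## III. Data Analysis

### A. Template banks

The templates are TaylorF2 waveforms [18] of any fixed PN order from 1.5 PN upward. They have the form $\tilde h\propto x^{-7/6}e^{i\Psi_T}$, with

$$
\Psi_T=2\pi ft_C-2\phi_C+c_0x^{-5/3}+c_2x^{-1}+c_3x^{-2/3}+\sum_{k\ge4}c_k\psi_k(x),
$$

$$
c_0=\frac{3}{128\epsilon_T^5},\qquad c_2=\frac{3\gamma(\eta_T)}{128\epsilon_T^3},\qquad c_3=\frac{(113-76\eta_T)\chi_T-48\pi}{128\,\epsilon_T^2\,\eta_T^{3/5}}. \tag{10}
$$

The subscript $T$ marks template parameters, and $\chi_T$ is an aligned spin common to both bodies. The function $\gamma(\eta)=\eta^{-2/5}\left(\frac{3715}{756}+\frac{55}{9}\eta\right)$ has $\gamma'<0$ on $(0,\frac14]$. Each higher coefficient $c_k$ is $\epsilon^{k-5}$ times a smooth function of $\theta=(\epsilon_T/\epsilon,\eta_T,\chi_T)$, up to logarithms of $\epsilon$ when $k\ge5$.

We consider two continuous banks. The *non-spinning bank* has $\chi_T=0$, as in Ref. [6]. The *spinning bank* has $|\chi_T|\le\chi_{\max}$. In both, $\eta_{\min}\le\eta_T\le\frac14$, and $\mathcal M_T/\mathcal M$ ranges over a fixed compact interval of positive numbers containing 1 in its interior.

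Let $w(x)\propto x^{-7/3}/S_n(f_0x)$, where $S_n$ is the noise power spectral density, and normalize so that $\int w\,dx=1$. We assume that $w$ is $C^1$ and vanishes outside the band. The overlap, maximized over $\phi_C$, is

$$
\mathcal O=\frac1\varrho\Big|\sum_\alpha Z_\alpha\Big|,\qquad Z_\alpha=\int wB_\alpha e^{i\Delta_\alpha}dx,\qquad\Delta_\alpha=\Psi_\alpha-\Psi_T, \tag{11}
$$

where $\varrho^2=\int w\,|\sum_\alpha B_\alpha e^{i\Psi_\alpha}|^2dx$. The fitting factor $\mathcal F$ is the supremum of $\mathcal O$ over the bank and over all $t_C$.

By Eqs. (5) and (7), one integration by parts bounds each cross term in $\varrho^2$ by $CN/(N\epsilon^2)^2=O(\epsilon)$. Thus

$$
\varrho^2=\varrho_0^2+o(1),\qquad \varrho_0^2=\sum_\alpha\int w\,|B_\alpha^0|^2dx. \tag{12}
$$

From now on, phases and their norms are taken modulo additive constants.

### B. Overlaps at large dephasing

We use two classical results.

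*Van der Corput's lemma* [13]. If $\Theta$ is real and $|\Theta^{(k)}|\ge\Lambda$ on an interval, with $k\ge2$, then on that interval

$$
\Big|\int Ae^{i\Theta}\Big|\le C_k\Lambda^{-1/k}\Big(\sup|A|+\int|A'|\Big). \tag{13}
$$

*Descartes' rule* [19]. A nonzero linear combination of $n$ distinct real powers of $x$ has at most $n-1$ positive zeros, counted with multiplicity.

For $d\ge3$ and $b\in\mathbb R^{d-2}$, define

$$
\mathcal K_d(b)=\int_{-\infty}^\infty\exp\Big[i\Big(t^d+\sum_{k=1}^{d-2}b_kt^k\Big)\Big]dt,\qquad K_d=\sup_b|\mathcal K_d(b)|. \tag{14}
$$

These are the Airy, Pearcey and swallowtail integrals for $d=3,4,5$ [14]. By Eq. (13) they converge and $K_d$ is finite. In particular, $\mathcal K_3(b)=2\pi3^{-1/3}\mathrm{Ai}(3^{-1/3}b)$. This tends to zero as $|b|\to\infty$, and its maximum is fixed by $\mathrm{Ai}_{\max}=0.53566$.

**Lemma.** Let $\Lambda_n\to\infty$, and let smooth real functions $\varphi_n$ converge to $\varphi$ in $C^d(I)$. Let $A_n\to A$ in $C^1(I)$, with each $A_n$ vanishing outside the band, and put $Z_n=\int A_ne^{i\Lambda_n\varphi_n}dx$. Call a point *degenerate* if $\varphi'=\dots=\varphi^{(d-1)}=0$ there.

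(i) If a closed interval contains no degenerate point, the integrals over its subintervals are uniformly $O(\Lambda_n^{-1/(d-1)})$.

(ii) Suppose that $x_*$ is the only degenerate point, lies in the interior of $I$, and has $\varphi^{(d)}(x_*)\ne0$. Let $x_n\to x_*$ be the nearby zero of $\varphi_n^{(d-1)}$, and put

$$
\tau_n=\Big(\frac{d!}{\Lambda_n|\varphi^{(d)}(x_*)|}\Big)^{1/d},\qquad b_{k,n}=\pm\frac{\Lambda_n\tau_n^k\,\varphi_n^{(k)}(x_n)}{k!},
$$

where $\pm$ is the sign of $\varphi^{(d)}(x_*)$. Then, whether or not $b_n$ is bounded,

$$
|Z_n|=\tau_n\big[\,|A(x_*)|\,|\mathcal K_d(b_n)|+o(1)\big]. \tag{15}
$$

*Proof.* (i) Cover the interval by finitely many intervals, on each of which $|\varphi_n^{(k)}|\ge c$ for some $1\le k\le d-1$ and all large $n$. For $k\ge2$, use Eq. (13). For $k=1$, integration by parts gives $O(\Lambda_n^{-1})$.

(ii) Choose an interval $U$ around $x_*$ on which $|\varphi_n^{(d)}|\ge\frac12|\varphi^{(d)}(x_*)|$ for large $n$. By (i), the rest of $I$ contributes $o(\tau_n)$.

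On $U$, put $x=x_n+\tau_nt$ and $\Theta_n(t)=\pm\Lambda_n[\varphi_n(x)-\varphi_n(x_n)]$. Then $\Theta_n^{(d-1)}(0)=0$ and $\Theta_n^{(d)}\ge d!/2$, so $|\Theta_n^{(d-1)}(t)|\ge d!\,|t|/2$. By Eq. (13), the region $|t|>T$ contributes at most $CT^{-1/(d-1)}$ to the integral over $t$, independently of $b_n$. The same bound holds for the tails of $\mathcal K_d(b_n)$.

On $|t|\le T$, Taylor's theorem gives $\Theta_n=t^d+\sum_kb_{k,n}t^k+o(1)$ uniformly, and $A_n(x)\to A(x_*)$ uniformly. Let $n\to\infty$ and then $T\to\infty$. ∎

### C. Maximizing over a bank

Let $V$ be spanned by $d\ge3$ distinct powers of $x$, one of which is the constant. Let $u$ be a smooth function with the following property.

**(C)** For every $p\in V$, the function $(u-p)'$ has at most $d-1$ zeros in $I$, counted with multiplicity.

By Descartes' rule, the derivative of a nonconstant $p\in V$ has at most $d-2$ zeros. The map $L_xp=(p'(x),\dots,p^{(d-1)}(x))$ is therefore a bijection from $V$, modulo constants, to $\mathbb R^{d-1}$. So there is a unique *osculating* element $p_x\in V$ with $L_x(u-p_x)=0$. By (C),

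$$
D(x)=\big|(u-p_x)^{(d)}(x)\big|>0 .
$$

**Proposition.** Let $\Lambda_n$ and $A_n$ be as in the Lemma. For each $n$, consider a family of integrals $Z=\int A_ne^{i\Lambda_n(u-p+r)}dx$, whose members have $p\in V$ and

$$
\|r\|_{C^d}\le\delta_n(1+\|p\|),\qquad\delta_n\to0. \tag{16}
$$

Put $\Gamma=K_d\max_{x\in I}|A(x)|\,[d!/D(x)]^{1/d}$.

(i) We have $\limsup_n\Lambda_n^{1/d}\sup|Z|\le\Gamma$, and the integrals over subintervals of $I$ are uniformly $O(\Lambda_n^{-1/d})$. Any sequence of members with $|Z|\ge c\Lambda_n^{-1/d}$ has a subsequence along which $p\to p_{x_*}$ for some $x_*$ and Eq. (15) applies.

(ii) Suppose that, for each $x$ and all large $n$, the family has members indexed by all $p$ in a fixed ball around $p_x$, with $r$ continuous in $p$. Then $\Lambda_n^{1/d}\sup|Z|\to\Gamma$.

*Proof.* (i) Take any sequence of members. After passing to a subsequence, either $\|p_n\|\to\infty$ or $p_n\to p$.

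In the first case, use $\Lambda_n\|p_n\|$ as the large parameter. By Eq. (16), a subsequence of the normalized phases converges to a nonconstant element of $V$. Its derivative has at most $d-2$ zeros, so it has no degenerate point. Part (i) of the Lemma gives $Z=o(\Lambda_n^{-1/d})$.

In the second case the limiting phase is $u-p$. By (C) it has at most one degenerate point $x_*$. If there is none in the band, then again $Z=o(\Lambda_n^{-1/d})$. Otherwise $p=p_{x_*}$, and Eq. (15) gives the bound $\Gamma$.

For subintervals, use Eq. (13) with $k=d$ near $x_*$, and part (i) of the Lemma elsewhere. Since the sequence was arbitrary, the bounds are uniform.

(ii) Fix $x$ in the band and $b\in\mathbb R^{d-2}$. To obtain $x_n=x$ and $b_n=b$ in the Lemma, we must solve $L_x(u-p+r)=y_n$. Here $y_n$ has components $\pm k!\,b_k/(\Lambda_n\tau_n^k)$ for $k\le d-2$, and its last component is zero, so $y_n\to0$. The equation is equivalent to

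$$
p=p_x+L_x^{-1}\big[L_xr(p)-y_n\big]. \tag{17}
$$

The right side maps the given ball continuously into a ball of radius $o(1)$ around $p_x$. Brouwer's theorem therefore gives solutions $p_n\to p_x$. For these, Eq. (15) yields

$$
\Lambda_n^{1/d}|Z|\to|A(x)|\,[d!/D(x)]^{1/d}\,|\mathcal K_d(b)|.
$$

Taking the supremum over $x$ and $b$ completes the proof. ∎

## IV. Results

### A. Small eccentricities

Let $V_d$ be spanned by the powers $x^{\nu_i}$ whose exponents are the first $d$ entries of the list $0,\ 1,\ -\frac53,\ -1,\ -\frac23$. These correspond to phase, time, chirp mass, mass ratio and spin. The number $d$ of useful parameters depends on the eccentricity:

| Bank | $e_0\ll\epsilon^{3/2}$ | $\epsilon^{3/2}\ll e_0\ll\epsilon$ | $e_0\gg\epsilon$ |
|---|---|---|---|
| Spinning | $d=5$ | $d=4$ | $d=3$ |
| Non-spinning | $d=4$ | $d=4$ | $d=3$ |

For the non-spinning bank, the first two columns form the single regime $e_0\ll\epsilon$. Define

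$$
\Phi_d(\lambda)=\sup_{p\in V_d}\Big|\int w\,e^{-i(\lambda x^{-34/9}+p)}dx\Big|,\qquad\Pi_d=\prod_{i=1}^d\Big|\frac{34}{9}+\nu_i\Big|.
$$

Explicitly, $\Pi_3=27778/729$, $\Pi_4=25\Pi_3/9$ and $\Pi_5=28\Pi_4/9$.

**Theorem 1.** Suppose that $\Psi_{\rm circ}$ is the phase of a template in the interior of the bank. Let $\epsilon\to0$ and $e_0\to0$ within one of the regimes of the table.

(a) If $\lambda$ stays bounded, then $\mathcal F=\Phi_d(\lambda)+o(1)$.

(b) If $\lambda\to\infty$, then

$$
\boxed{\;\mathcal F\sim K_d\Big(\frac{d!}{\Pi_d\,\lambda}\Big)^{1/d}\max_x\Big[x^{1+34/(9d)}\,w(x)\Big].\;} \tag{18}
$$

*Proof.* Let $\delta c_k$ be the difference between the coefficients of $\Psi_T$ and $\Psi_{\rm circ}$. Put $u=-x^{-34/9}$. By Eq. (9),

$$
\Delta_{22}=\lambda u-P+R,
$$

where $P\in V_d$ collects the differences in the first $d$ terms of Eq. (10). The remainder $R$ collects all the other terms.

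*Step 1: $\|R\|\le o(1)(\lambda+\|P\|)$ uniformly over the bank.* The error in Eq. (9) is $o(\lambda)$.

If $d=3$, the other terms are $O(\epsilon^{-3})$, which is $o(\lambda)$ because $e_0\gg\epsilon$. If $d=4$ and the bank is spinning, they are $O(\epsilon^{-2})$, which is $o(\lambda)$ because $e_0\gg\epsilon^{3/2}$.

In the remaining cases, $P$ determines the template. The map $\theta\mapsto(\epsilon^5c_0,\epsilon^3c_2,\epsilon^2c_3)$ is independent of $\epsilon$ and triangular, with nonvanishing diagonal derivatives. Hence

$$
|\delta\theta|\le C\big(\epsilon^5|\delta c_0|+\epsilon^3|\delta c_2|+\epsilon^2|\delta c_3|\big),
$$

where the last term is absent for the non-spinning bank. The coefficients in $R$ then obey $|\delta c_k|\le C\epsilon^{-2}|\delta\theta|$ for the non-spinning bank, and $|\delta c_k|\le C\epsilon^{-1}|\delta\theta|$ for the spinning bank. Both bounds are at most $C\epsilon\|P\|$.

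*Step 2: the bank contains the templates we need.* By the same triangular structure, $\delta c_0$, $\delta c_2$ and (with spin) $\delta c_3$ can be chosen freely within $\pm c\epsilon^{-5}$, $\pm c\epsilon^{-3}$ and $\pm c\epsilon^{-2}$. In each regime, the ranges of the coefficients in $P$ are much larger than $1+\lambda$. If we hold the unused parameters fixed, $R$ is continuous in $P$.

*Step 3: part (a).* Here $\varrho\to1$, and the other harmonics contribute $O(e_0)$. Pass to a subsequence along which $\lambda$ converges. Templates with $\|P\|\to\infty$ have $Z_{22}\to0$, by Step 1 and part (i) of the Lemma. Templates with bounded $P$ have $R\to0$, and every fixed $P$ is available by Step 2. Since $\Phi_d$ is Lipschitz in $\lambda$, part (a) follows.

*Step 4: the dominant harmonic in part (b).* The function $(u-p)'$ is a nonzero combination of at most $d$ powers, so (C) holds by Descartes' rule.

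The operator $\prod_i(x\,\partial_x-\nu_i)$ annihilates $V_d$ and has leading term $x^d\partial_x^d$. Apply it to $u-p_x$ at $x$, choosing the constant in $p_x$ so that all lower derivatives vanish there. This gives

$$
D(x)=\Pi_d\,x^{-34/9-d}.
$$

By Steps 1 and 2, the Proposition applies with $\Lambda=\lambda$ and $A=w$. It shows that $\sup|Z_{22}|$ is asymptotic to the right side of Eq. (18).

*Step 5: the other harmonics in part (b).* If $d\ge4$, they contribute $O(e_0)$. This is $o(\lambda^{-1/d})$, because $e_0^d\lambda\le Ce_0^{d+2}\epsilon^{-5}\to0$.

If $d=3$, the error in Eq. (8) is $o(\lambda)$. Apply part (i) of the Proposition to each harmonic, with $u$ multiplied by $(j/2)^{43/9}$ and with $A_n=wB_\alpha/e_0$, which converges along subsequences. This gives $Z_\alpha=O(e_0\lambda^{-1/3})$ uniformly. Since $\varrho\to1$, Eq. (18) follows. ∎

**The threshold eccentricity.** Fix a target $0<\mathcal F_*<1$, and let $\lambda_*=\inf\{\lambda\ge0:\Phi_d(\lambda)<\mathcal F_*\}$. This is finite, since the Proposition gives $\Phi_d\to0$ as $\lambda\to\infty$. Part (a) shows that $\mathcal F\ge\mathcal F_*-o(1)$ for all

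$$
e_0\le\Big(\frac{128\lambda_*}{3\kappa}\Big)^{1/2}(\pi\mathcal Mf_0)^{5/6}, \tag{19}
$$

and that no larger constant has this property. The inequality $\cos y\ge1-y^2/2$ turns the usual metric estimate into an explicit bound:

$$
\lambda_*\ge\frac{\sqrt{2(1-\mathcal F_*)}}{\sigma_d},\qquad \sigma_d^2=\min_{p\in V_d}\int w\,(x^{-34/9}-p)^2dx .
$$

**The edge of the bank.** Matching derivatives at a point amounts to Lagrange interpolation in the exponents $\nu_i$. For $d=4$, it shows that the 1 PN coefficient of $p_x$ is $\frac34\Pi_3x^{-25/9}$. This is positive, as is the corresponding coefficient for $d=5$. The osculating template therefore has $\eta_T<\eta$, and part (b) also holds for equal-mass signals.

Now let $e_0/\epsilon$ tend to a positive constant. The osculating template for $d=4$ lies inside the bank when

$$
\tfrac34\kappa\Pi_3\,(e_0/\epsilon)^2\,x^{-25/9}<\gamma(\eta_{\min})-\gamma(\eta),\qquad \tfrac34\kappa\Pi_3\approx46.0. \tag{20}
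$$

The same proof then gives the limit of $\lambda^{1/4}\mathcal F$ from Eq. (18), with the maximum restricted to these $x$. As $e_0$ grows, the limited range of mass ratios pushes the matching frequency upward and out of the band. This is why the exponent changes. It is consistent with the observation in Ref. [6] that the worst fits occur near the edges of the bank.

### B. Arbitrary eccentricities

**Theorem 2.** Fix $0<e_0<1$ and let $\epsilon\to0$. Take either bank, and assume that its chirp-mass range contains $\mathcal M\,G_j(x)^{-3/5}$ in its interior for all $j\le j_{\max}$ and $x\in I$. Then

$$
\boxed{\;\mathcal F\sim\frac{2\pi\,\mathrm{Ai}_{\max}}{\varrho_0}\,\max_{\alpha,\,x}\;w(x)\,|B_\alpha^0(x)|\left[\frac{9\,x^{11/3}}{20\,N\,G_j'(x)}\right]^{1/3}.\;} \tag{21}
$$

If the maximum is attained at a unique $j$ and $x_*$, then templates with $\mathcal O\sim\mathcal F$ satisfy

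$$
\mathcal M_T/\mathcal M\to G_j(x_*)^{-3/5}. \tag{22}
$$

*Proof.* By Eqs. (5) and (10), $\Delta_\alpha=N[u_j-p+O(\epsilon^2)]$. Here $u_j''=\frac{40}{9}x^{-11/3}G_j$, and $p\in V_3$ has coefficient $\mu=(\mathcal M/\mathcal M_T)^{5/3}$ on $x^{-5/3}$. Hence

$$
(u_j-p)''=\tfrac{40}{9}x^{-11/3}(G_j-\mu). \tag{23}
$$

Since $G_j'>0$, this function has at most one zero, and that zero is simple. Rolle's theorem gives (C). The osculating element has $\mu=G_j(x)$, and $D(x)=\frac{40}{9}x^{-11/3}G_j'(x)$.

The Proposition therefore applies to each harmonic, with $d=3$, $\Lambda=N$ and $|A|=w|B^0_\alpha|$. It shows that $\max_\alpha\sup|Z_\alpha|/\varrho_0$ is asymptotic to the right side of Eq. (21).

It remains to show that no template collects a leading-order contribution from two harmonics at once. Suppose that $|Z_\alpha|$ and $|Z_\beta|$ both exceed $cN^{-1/3}$ along a sequence of templates, with $\alpha\ne\beta$. Pass to a subsequence on which Eq. (15) applies to both.

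Because $\mathcal K_3(b)\to0$ as $|b|\to\infty$, the parameter $b_{1,n}$ is bounded for each harmonic. For harmonic $\alpha$, this means that $\Delta_\alpha'(x_n)=O(N^{1/3})$, where $x_n$ is the zero of $\Delta_\alpha''$.

By Eq. (23) and convergence in $C^3$, the function $\Delta_\alpha''$ changes sign exactly once on $I$ for large $n$, from negative to positive. So $x_n$ is the global minimum point of $\Delta_\alpha'$. The same holds for $\beta$, and therefore

$$
\min_I\Delta_\alpha'=O(\epsilon^{-5/3}),\qquad\min_I\Delta_\beta'=O(\epsilon^{-5/3}).
$$

On the other hand, $\Delta_\alpha'-\Delta_\beta'=\Psi_\alpha'-\Psi_\beta'$ does not depend on the template. By Eq. (7), it has a fixed sign and magnitude at least $c\epsilon^{-3}$. The two minima must differ by at least this amount, which is a contradiction.

It follows that $|\sum_\alpha Z_\alpha|=\max_\alpha|Z_\alpha|+o(N^{-1/3})$ uniformly over the bank. With Eq. (12), this proves Eq. (21).

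Finally, by Eq. (15), templates that attain this value asymptotically must converge to the osculating element at a maximizing point. Thus $\mu\to G_j(x_*)$, which is Eq. (22). ∎

Equation (21) contains no PN coefficient, mass ratio or spin. Extending a circular bank in these directions therefore gains nothing at leading order. The retained volume fraction scales as $\mathcal F^3\propto\mathcal M^{5/3}$. At fixed $e_0$, the sensitive volume of a circular search thus grows as $\mathcal M^{25/6}$, compared with $\mathcal M^{5/2}$ for an optimal search.

Theorems 1(b) and 2 are insensitive to two features of the simulations in Ref. [6]:

- **Different PN orders.** Using 2 PN signals with 3.5 PN templates changes the phase by $O(1)$, which is absorbed in the remainder $r$.
- **A discrete bank.** A lattice of bounded metric spacing changes the best template's phase by a bounded smooth function. Absorbing it in $A_n$ leaves $|A|$ unchanged.

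### C. Consequences for searches

Searches often divide the band into $n_b$ bins of equal template power, with complex filter outputs $z_i$ [20]. They form

$$
\rho=\Big|\sum_i z_i\Big|,\qquad \chi_r^2=\frac{n_b\sum_i|z_i|^2-\rho^2}{2n_b-2}.
$$

Triggers are ranked by $\hat\rho=\rho\,[(1+\chi_r^6)/2]^{-1/6}$ if $\chi_r>1$, and by $\hat\rho=\rho$ otherwise.

**Corollary 1.** In the setting of Theorem 1(b), fix $n_b\ge3$ and $c>0$. In the absence of noise, every template with $\mathcal O\ge c\mathcal F$ has

$$
\hat\rho\le2^{7/6}\sqrt{\frac{n_b-1}{n_b-2}}+o(1),
$$

however close the source is. For $n_b=16$, the bound is about 2.3.

*Proof.* Along a subsequence, such templates have a single degenerate point, and at most two bins touch it. All other bins have $z_i=o(\rho)$, by part (i) of the Lemma and Step 5 of Theorem 1. Hence $\sum_i|z_i|^2\ge[\frac12-o(1)]\rho^2$. Substituting this into $\hat\rho\le2^{1/6}\rho/\chi_r$ gives the bound. ∎

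The signal can still be recovered by joining circular templates, and the number of pieces required has a sharp order.

**Corollary 2.** In the setting of Theorem 1(b), consider filters whose phase equals that of a bank template on each of $K$ subintervals of $I$. The least $K$ that achieves a prescribed overlap in $(0,1)$ lies between $c\lambda^{1/d}$ and $C\lambda^{1/d}$.

*Proof.* The subinterval bound in the Proposition gives $\mathcal O\le CK\lambda^{-1/d}+O(e_0)$.

Conversely, take $K$ equal subintervals. At each midpoint, solve Eq. (17) with $y_n=0$, and choose $\phi_C$ so that $\Delta_{22}$ vanishes there. Since $|\Delta_{22}^{(d)}|\le C\lambda$, Taylor's theorem gives $|\Delta_{22}|\le C\lambda K^{-d}$ on each piece. Hence $\mathcal O\ge1-C\lambda^2K^{-2d}-o(1)$. ∎

### D. Comparison with published simulations

For $d=3$, the maximum in Eq. (18) lies at the frequency $f_*=f_0x_*$ that minimizes $f^{2/27}S_n(f)$. This is close to the bottom of the noise curve. With $e_*$ the eccentricity at that frequency, Eqs. (18) and (22) become

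$$
\mathcal F^3\simeq53.0\,\frac{(\pi\mathcal Mf_*)^{5/3}\,[x_*w(x_*)]^3}{e_*^2},\qquad\frac{\mathcal M_T}{\mathcal M}\simeq g(e_*)^{-3/5}. \tag{24}
$$

Effective chirp masses for eccentric binaries have been introduced before [21]. What is new in Eq. (24) is the frequency at which the best template reads off the eccentricity.

Martel and Poisson [4] used Newtonian templates, for which $d=3$. Their noise curve gives $f_*\approx197$ Hz and $x_*w(x_*)\approx0.73$. The table below compares Eq. (24), evaluated by hand with no adjustable parameter, with their Tables II and III for a $(1+1)M_\odot$ binary. Their initial eccentricity is defined at $F_r=13.3$ Hz.

| Initial eccentricity | 0.3 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|
| $e_*$ | 0.043 | 0.066 | 0.099 | 0.153 |
| $\mathcal M_T/\mathcal M$, Eq. (24) | 1.007 | 1.017 | 1.039 | 1.095 |
| $\mathcal M_T/\mathcal M$, Ref. [4] | 1.009 | 1.018 | 1.040 | 1.099 |
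| $\mathcal F$, Eq. (24) | 0.82 | 0.62 | 0.47 | 0.35 |
| $\mathcal F$, Ref. [4] | 0.63 | 0.51 | 0.40 | 0.30 |

The chirp-mass bias is reproduced closely. The fitting factor follows the published trend but is 20–30% too high. At these parameters the matched frequency interval is not yet narrow, and Eq. (24) omits the power in the other harmonics. This comparison is an illustration and plays no part in the proofs.

## V. Conclusion

We have determined the leading-order fitting factor of circular banks for long eccentric inspirals, with the maximum taken over the whole bank. The threshold that Ref. [6] located numerically is described, for any smooth noise curve, by Eq. (19). The loss beyond it is given by Eq. (18) at small eccentricity and by Eq. (21) at any fixed eccentricity. Spin and mass ratio slow the loss only until their ranges are exhausted. After that, every bank considered here follows the same Airy law.

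These results are asymptotic, and we have not derived explicit error bounds at finite mass. They therefore do not replace simulations when percent-level accuracy is needed for present detectors. The signal model is a stationary-phase quadrupole inspiral with finitely many harmonics, and it omits merger and spin precession. The formulas should be most accurate for the longest signals, such as low-mass binaries in third-generation and decihertz detectors, where bank simulations are most expensive.
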